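# Homeomorphism types and groups of polynomial Julia sets in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchesne and Tarocchi determined the homeomorphism types and homeomorphism groups of hyperbolic quadratic Julia sets. We treat polynomials of arbitrary degree. We define cacti of finite type, classify them by a finite invariant, identify their homeomorphism groups, and characterize those that are hyperbolic Julia sets. If all critical values of a hyperbolic polynomial lie in bounded periodic Fatou components, its Julia set is a circle or a cactus of finite type, and its homeomorphism group has a simple subgroup of index at most 2. Both conclusions can fail for other connected hyperbolic Julia sets. Nevertheless, an algorithm decides whether any two postcritically finite polynomials have homeomorphic Julia sets.

## Introduction

### Abstract definitions and classification

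Following work of Neretin on the basilica [Ner], Duchesne and Tarocchi [DT1] characterized the regular rabbits and the airplane by topological axioms. They identified the homeomorphism groups with universal groups [BM, Smi] and with a kaleidoscopic group [DMW]. In [DT2], the closest work to ours, they used the factorization of quadratic parameters under tuning to classify all hyperbolic quadratic Julia sets. They also identified the groups and showed that each has a simple subgroup of index at most 2.

We allow any degree and any number of critical orbits, and we do not use tuning. Throughout, Julia sets are those of polynomials and are connected. Except in Theorem F, we leave aside the circle and the arc.

The **order** of a point is the number of components of its complement. A **joint** is a point of order at least 3, or a point of order 2 that lies on a circle (a simple closed curve).

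**Definition A.** A **cactus** is a non-degenerate Peano continuum with the following properties.

1. Two distinct circles share at most one point.
2. Every point has finite order.
3. Every arc contains a joint.

The **nodes** of a cactus $X$ are its circles and joints. The **directions** at a joint $p$ are the components of $X\setminus\{p\}$. A circle $C$ has one direction for each joint $p\in C$, namely the **wing** formed by $p$ and the components of $X\setminus C$ attached at $p$.

Suppose that the directions are colored. The **star** of a node records whether it is a circle or a joint, and the colors of its directions, with multiplicities in the case of a joint.

On the way from a node $v$ to another node $w$ we visit a countable linearly ordered set $[v,w]$ of nodes. At each of them we record an **arrival letter**, the color of the direction containing $v$, and then a **departure letter**, the color of the direction containing $w$. There is no arrival at $v$ and no departure from $w$. The resulting labelled linear order, up to isomorphism, is the **word** of $[v,w]$. It is **read from** the direction at $v$ that contains $w$.

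A **cut** splits a word into non-empty initial and final segments. Two cuts have the same **germ** if they have isomorphic neighborhoods, where a neighborhood is an interval meeting both sides of the cut. **Regular** words are those given by finite expressions, as recalled in Appendix A.

**Definition B.** A coloring with finitely many colors is **homogeneous** if the following hold.

- **(H1)** Nodes that share a color have the same star. On a circle, every color that occurs is dense.
- **(H2)** The same words are read from any two directions of the same color.
- **(H3)** All words are regular, and altogether they have finitely many germs.

Its **atlas** is the finite list of its colors, stars and germs. A cactus is **of finite type** if it has a homogeneous coloring.

For example, a regular rabbit needs two colors and has only finite words. The airplane needs three colors: one at circles, and two at each joint.

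**Theorem A** (Theorem 2.3, Corollary 2.4). *Two cacti with the same atlas are homeomorphic. If $X$ is of finite type, the coloring by $\mathrm{Homeo}(X)$-orbits is its coarsest homogeneous coloring. The atlas $\mathfrak A(X)$ of this coloring, up to renaming the colors, is a complete topological invariant.*

**Theorem B** (Theorems 3.2 and 4.3). *Let $J$ be the Julia set of a hyperbolic polynomial of any degree.*

1. *$J$ is a cactus. It is of finite type if and only if, for every circle $C$, the stabilizer of $C$ in $\mathrm{Homeo}(J)$ fixes no joint of $C$.*
2. *This is the case whenever every critical value lies in a periodic Fatou component.*

*Conversely, a cactus of finite type is homeomorphic to a hyperbolic Julia set if and only if it has a circle between any two joints and folds onto a finite tree (Definition 4.1).*

Point 2 covers every hyperbolic polynomial whose critical points all lie in immediate basins, and in particular every hyperbolic $z^d+c$.

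**Corollary C** (Corollary 3.4). *Two hyperbolic Julia sets of finite type are homeomorphic as soon as they have homeomorphic non-empty open subsets.*

### The homeomorphism groups and the remaining Julia sets

An atlas $\mathfrak A$ defines a group $\mathcal K(\mathfrak A)$ with prescribed local actions. For rabbits and the airplane, these are the groups found in [DT1].

**Theorem D** (Theorems 2.5 and 5.4). *If $X$ is a cactus of finite type, then $\mathrm{Homeo}(X)$ is isomorphic to $\mathcal K(\mathfrak A(X))$ as a Polish group. If $X$ is moreover a hyperbolic Julia set, this group has a simple subgroup of index at most 2.*

The quadratic case suggests that these results hold for all hyperbolic polynomials. They do not.

**Theorem E** (Theorem 6.2). *There is a hyperbolic Julia set $J$ such that $\mathrm{Homeo}(J)$ has infinitely many orbits of circles, does not act minimally on $J$, and has no simple subgroup of finite index.*

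The homeomorphism problem can still be solved without any hypothesis on the finite critical orbits. Critical points in the Julia set are allowed too.

**Theorem F** (Theorem 7.3). *There is an algorithm that decides, from their Hubbard trees, whether two postcritically finite polynomials have homeomorphic Julia sets.*

Every hyperbolic Julia set is homeomorphic to a postcritically finite one, so Theorem F applies to all of them. Outside finite type we obtain only this algorithm, and no invariant as explicit as $\mathfrak A(X)$.

Several tools are borrowed. The back-and-forth argument follows [DMW, DT1]. Atlases with only finite words are close to the local action diagrams of Reid and Smith [RS]. The proof of simplicity uses ideas of Tits [Tit] and Anderson [And]. Section 7 adapts Courcelle's description of regular join-trees [Cou].

## 1. The tree of nodes of a cactus

We use the following standard consequences of cyclic element theory [Why, Chapter IV]; see also [Bow].

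A cactus $X$ has countably many nodes. Its circles form a **null family**: for each $\varepsilon>0$, only finitely many have diameter greater than $\varepsilon$. Each component of the complement of a circle $C$ has one boundary point. This defines a continuous projection $X\to C$ whose non-degenerate fibers are the wings, and the wings form a null family. An arc that meets $C$ in more than one point meets it in a subarc joining the projections of its ends.

Every node other than $v$ lies in exactly one direction at $v$, so we also regard directions as sets of nodes. The node $v$ is **between** two nodes if they lie in different directions at $v$. This makes the set of nodes a median pretree: intervals are linearly ordered, and any three nodes have a center. We call it the **tree of nodes** $T(X)$.

Directions and their complements are convex. A joint lies on a circle exactly when no node is between them. The joints on a circle, and hence its directions, carry the **separation relation**, which records when two pairs of points are linked.

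**Proposition 1.1.** *Every bijection $T(X)\to T(X')$ that preserves circles, betweenness and the separation relations is induced by a unique homeomorphism. On $\mathrm{Homeo}(X)$, the uniform topology is the permutation topology for the action on $T(X)$.*

*Proof.* Any two points of $X$ are separated by a set of one or two joints. Indeed, if they have distinct projections on some circle, two joints of that circle separate them. Otherwise every interior point of an arc joining them separates them. By compactness, for every $\varepsilon>0$ there is a finite non-empty set $F$ of joints such that all components of $X\setminus F$ have diameter at most $\varepsilon$.

A finite set $F$ of joints separates two other joints exactly in one of two cases: a point of $F$ is between them, or two points of $F$ on a circle between them separate their projections on that circle. Indeed, if neither case occurs, an arc joining them can be rerouted along finitely many circles so as to avoid $F$. Our bijection therefore preserves separation by finite sets of joints.

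Given $\varepsilon$, choose $F'\subset X'$ as in the first paragraph and let $F$ be its preimage. Consider the components of $X\setminus F$ and, for each $p\in F$, the component of $X\setminus(F\setminus\{p\})$ containing $p$. They form an open cover of $X$. The joints in any one member are sent into a set of diameter at most $2\varepsilon$. So the bijection is uniformly continuous on joints, and so is its inverse. Joints are dense in $X$ and in each circle, which proves the first claim.

If all components of $X\setminus F$ have diameter at most $\varepsilon$, a homeomorphism that fixes $F$ pointwise moves points by at most $2\varepsilon$. The permutation topology is thus finer than the uniform one. Both are Polish, so they agree. ∎

## 2. Cacti of finite type

### 2.1 Legal words

**Lemma 2.1.** *Assume (H1). Let $w$ be read from $\delta$ and end with the color $\sigma$. Let $w'$ be read from every direction of color $\tau$. If some node has two distinct directions of colors $\sigma$ and $\tau$, then $ww'$ is read from $\delta$.*

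*Proof.* By (H1), the node reached after reading $w$ has a direction of color $\tau$ other than the direction of arrival. Read $w'$ from there. ∎

A word is **legal** for an atlas if it begins with a departure letter, ends with an arrival letter, and has all its germs in the atlas.

**Lemma 2.2.** *For a homogeneous coloring, the words read from $\delta$ are exactly the legal words that begin with the color of $\delta$.*

*Proof.* Words of $X$ are legal. In such a word, each arrival letter except the last is immediately followed by a departure letter. Likewise, each departure letter except the first is immediately preceded by an arrival letter. These properties can be checked on germs, so they hold in any legal word $w$. The letters of $w$ thus fall into *stations*: the first letter, the last letter, and the arrival–departure pairs.

Call two stations $a<b$ equivalent if the subword from the departure at $a$ to the arrival at $b$ is a word of $X$. The germ in the middle of a station shows that its two colors occur on distinct directions at some node. By Lemma 2.1 and (H2), we get an equivalence relation with convex classes.

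If the class of the first station is not everything, it determines a cut of $w$. The germ of this cut occurs in $X$, so some station on its left is equivalent to some station on its right. This is a contradiction. Hence $w$ is a word of $X$, and (H2) concludes the proof. ∎

### 2.2 Uniqueness

**Theorem 2.3.** *Let $X$ and $X'$ have homogeneous colorings with the same atlas. Each of the following is induced by a color-preserving homeomorphism $X\to X'$:*

1. *a color-preserving bijection between the directions at two nodes, which preserves the separation relation if they are circles;*
2. *an isomorphism between the words of two intervals.*

*Proof.* Suppose that two nodes have the same star, and that at most two directions at the first have been matched injectively with directions of the same colors at the second. This matching extends to a bijection as in point 1. For joints this is clear. For circles it is Cantor's back-and-forth argument, since every color is dense and two points impose no condition on the cyclic order.

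A *partial isomorphism* consists of the following data:

- a betweenness-preserving bijection $\varphi\colon F\to F'$ between convex hulls of finite sets of nodes;
- for each $u\in F$, a bijection $\varphi_u$ as in point 1 from the directions at $u$ to those at $\varphi(u)$, which agrees with $\varphi$ on the directions that meet $F$.

By the first paragraph, the data in points 1 and 2 give partial isomorphisms.

Let $w\notin F$. There is a node $u\in F$ nearest to $w$, because $F$ is the hull of a finite set and centers exist. The direction $\delta$ at $u$ containing $w$ misses $F$, so $\varphi_u(\delta)$ misses $F'$. By Lemma 2.2, the word of $[u,w]$ is read from $\varphi_u(\delta)$. Use this to extend $\varphi$ to $F\cup[u,w]$, and use the first paragraph at each new node.

Alternating between $X$ and $X'$ exhausts both trees of nodes. Proposition 1.1 then gives the homeomorphism. ∎

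**Corollary 2.4.** *If $X$ is of finite type, the coloring by $\mathrm{Homeo}(X)$-orbits is homogeneous, and every homogeneous coloring refines it. Its atlas $\mathfrak A(X)$ is a complete invariant.*

*Proof.* By Theorem 2.3, directions of the same color lie in the same orbit. So the orbit coloring is obtained by merging colors. Merging preserves (H3) and density on circles, and the other conditions are clear for orbits. The last claim follows from Theorem 2.3. ∎

We call this coloring **canonical**. It can be recovered from any atlas of $X$. By Lemma 2.2, it is the coarsest merging after which merged colors have the same stars and begin the same images of legal words.

### 2.3 Homeomorphism groups

For each star $s$ of an atlas $\mathfrak A$, we fix a colored set $\Omega_s$ and a permutation group $\Gamma_s$.

- For a joint with multiplicities $m_1,\dots,m_k$, the set $\Omega_s$ is finite and $\Gamma_s=\prod_i\mathrm{Sym}(m_i)$.
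- For a circle, $\Omega_s$ is the countable dense cyclic order in which each color of $s$ is dense. The group $\Gamma_s$ consists of the permutations that preserve the colors and the separation relation.

By Theorem 2.3, the colored tree of nodes depends only on $\mathfrak A$. Identify the directions at each node with the corresponding $\Omega_s$, respecting colors. Let $\mathcal K(\mathfrak A)$ be the group of automorphisms of the colored tree whose local action at each node lies in the corresponding $\Gamma_s$, with the permutation topology.

The back-and-forth argument above shows that different identifications give conjugate groups. We may choose identifications that respect the separation relations of $X$. Proposition 1.1, Lemma 2.2 and Theorem 2.3 then give the following.

**Theorem 2.5.** *If $X$ is of finite type, then $\mathrm{Homeo}(X)\cong\mathcal K(\mathfrak A(X))$ as Polish groups. The stabilizer of a node with star $s$ induces all of $\Gamma_s$. The orbits of ordered pairs of distinct nodes correspond to the legal words.*

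## 3. Julia sets as cacti

### 3.1 Hubbard trees

A hyperbolic polynomial is topologically conjugate, on its Julia set, to the postcritically finite center of its hyperbolic component [Mil]. Its critical values lie in periodic Fatou components exactly when those of the center are periodic. From now on $f$ is postcritically finite, with Julia set $J$ and filled Julia set $K$. We use these facts from [DH] and [Poi, Chapter I].

- **(F1)** $J$ is a Peano continuum. Its circles are the boundaries of the bounded Fatou components, and two of them share at most one point. Each such component has a **center**, which eventually falls into a critical cycle. Any two points of $K$ are joined by a unique **regulated arc**, which crosses Fatou components along internal rays.
- **(F2)** The order of $p\in J$ is finite and equals the number of germs of regulated arcs at $p$. At any $p\in K$, the map $f$ is $\deg_p f$-to-one from these germs onto those at $f(p)$. It is injective on a regulated arc unless it identifies the two germs at an interior point. A regulated arc lifts from any preimage of its initial germ.
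- **(F3)** The regulated arc joining two distinct preperiodic points of $J$ has a precritical point in its interior [Poi, I.1.18–19].

We identify circles with their centers, so that betweenness is given by regulated arcs. Preimages of nodes are nodes, and the image of a non-critical node is a node.

The space $J$ is a cactus. Indeed, it is neither an arc nor a circle, so it contains a simple triod. The vertex of any triod is a joint, and taking preimages shows that joints are dense. An arc without joints contains no vertex of a triod, so its interior would be open in $J$ by local arcwise connectedness. This contradicts density.

We also need **Poirier's theorem** [Poi, Theorems A and B]. Consider a finite tree with a self-map of its vertices, under which adjacent vertices have distinct images. Each edge is sent to the path joining the images of its ends. The vertices carry local degrees $d_v\ge1$, not all equal to 1. The edges at $v$ carry distinct angles in $\mathbf Q/\mathbf Z$, and the map multiplies their differences by $d_v$. A vertex is a *Julia vertex* if the cycle into which it falls has only local degrees 1. Assume that:

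- the edges at each periodic Julia vertex are equally spaced;
- any two adjacent Julia vertices have iterates at distance greater than 1.

Then the tree is realized by a postcritically finite polynomial of degree $1+\sum(d_v-1)$, as the regulated hull of a finite invariant set containing the critical points. The order of each periodic Julia vertex is its valence.

Now let $M\subset K$ be a finite forward invariant set containing the critical points, and let $H$ be its regulated hull. Add to $M$ the branch points of $H$. Then add the **crossing points**, where $H$ meets the circles centered at the points obtained so far. The resulting vertex set $V$ is finite and forward invariant.

Put $V_n=f^{-n}(V)$ and $H_n=f^{-n}(H)$. By [Poi, I.2.2], $H_n$ is the hull of $V_n$ and its branch points lie in $V_n$. The map $f^n$ sends each edge of $H_n$ homeomorphically onto an edge of $H$.

**Lemma 3.1.** *Every node lies in some $V_n$. One can choose $M$ to contain any given finite set of nodes, and so that $H_n$ contains every regulated germ at each point of $V_n$ that is not a node. If $f$ is hyperbolic, $V_n$ then consists of nodes.*

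*Proof.* Centers eventually fall into $V$. Let $p$ be a joint. The sets $V_n$ accumulate on all of $J$, so for large $n$ they meet every component of $K\setminus\{p\}$. If $p$ has order at least 3, it is then a branch point of $H_n$. If $p$ lies on a circle, then $f^n(p)$ is a crossing point for large $n$. In particular, all nodes are preperiodic.

Let $M$ consist of the critical orbits and the orbits of finitely many nodes. Among these, include a node in each component of $K\setminus\{p\}$ for every $p\in J$ on a critical orbit. A point of $V$ that is not a node then lies on a critical orbit and in $J$, so $H$ contains all its germs. Both claims follow by taking preimages. ∎

Unless stated otherwise, $M$ is chosen in this way.

### 3.2 Hyperbolic Julia sets of finite type

If $f$ is hyperbolic, it acts on nodes and on directions, and it is bijective on the directions at each joint.

**Theorem 3.2.** *Let $f$ be hyperbolic and let $G=\mathrm{Homeo}(J)$. The following are equivalent.*

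1. *$J$ is of finite type.*
2. *For every circle $C$, the stabilizer of $C$ fixes no joint of $C$.*
3. *For every direction $\eta$ at a critical value, there is a direction $\eta'\ne\eta$ at the same circle such that $\eta\in G\eta'$ or $\eta=f^n(\eta')$ for some $n$.*

*These conditions imply that $f$ preserves the canonical coloring. They hold if all critical values are periodic.*

*Proof.* Condition 1 implies 2 by Corollary 2.4 and (H1), and 2 clearly implies 3. The return map of a periodic circle has degree at least 2, which gives 3 when the critical values are periodic.

Assume 3. Color the directions by the classes of the equivalence relation generated by $\delta\sim f(\delta)$ and $\delta\sim g\delta$ for $g\in G$. Every joint falls into $V$ and has finite order, so there are finitely many colors.

*(H1).* The nodes $v$, $f(v)$ and $gv$ have the same star. In internal angles, $f^n$ acts on a circle by multiplication by an integer that tends to infinity with $n$. So the directions at that circle which eventually have the same image as a given one are dense.

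*(H2).* The same words are read from $\delta$ and $g\delta$. By lifting, every word read from $f(\delta)$ is read from $\delta$.

Conversely, let $I$ be an interval that starts in the direction $\delta$. We show that its word is read from $f(\delta)$, by induction on the number of critical points in its interior. If there are none, $f$ is injective on $I$ and we are done. Otherwise split $I=I_0\cup I_1$ at the first interior critical point $c$. By induction, the word of $I_1$ is read from a direction $\eta$ at $f(c)$. It is then also read from the direction $\eta'$ given by condition 3. One of $\eta,\eta'$ differs from the direction by which $f(I_0)$ arrives at $f(c)$. Continuing $f(I_0)$ in that direction, we read the word of $I$.

*(H3).* For an oriented edge $e$ of $H$, let $w_e$ be its word without the first and last letters. If $e$ consists of the edges $e_1,\dots,e_k$ of $H_1$, then
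$$w_e=w_{f(e_1)}\,t_1\,w_{f(e_2)}\cdots t_{k-1}\,w_{f(e_k)},\tag{1}$$
where $t_j$ is the pair of letters at the $j$-th intermediate vertex. Substituting $n$ times displays the letters at the points of $V_n$. By Lemma 3.1, the words $w_e$ form the initial solution of (1).

They are therefore regular and have finitely many germs (Appendix A). Every interval is an edge path in some $H_n$, so its word is a finite product of words of edges of $H$. This gives (H3).

The coloring is thus homogeneous and $G$-invariant. By Corollary 2.4 it is the canonical one. ∎

**Remark 3.3.** If the critical values are periodic, the same proof works for the relation generated by $\delta\sim f(\delta)$ alone. An atlas can then be read directly from the Hubbard tree: its colors are the cycles of periodic directions, and its germs come from the stars and from (1).

**Corollary 3.4.** *Let $J$ and $J'$ be hyperbolic Julia sets of finite type. If there is a homeomorphism $h\colon U\to U'$ between non-empty open subsets, then $J$ and $J'$ are homeomorphic.*

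*Proof.* Choose a circle $C\subset U$. All but finitely many wings of $C$ lie in $U$, and all but finitely many wings of $h(C)$ lie in $U'$. So $h$ matches the wings of the two circles, with finitely many exceptions.

The homeomorphism type of a wing, pointed at its joint, depends only on its color. By (H1), the same finitely many types occur on both circles, each densely. Cantor's argument gives a homeomorphism $C\to h(C)$ that matches the joints and their types. It extends over the null family of wings. ∎

## 4. Cacti as Julia sets

Let $X$ be a cactus of finite type with its canonical coloring. A **finite tree** is a finite set $A$ of at least two nodes that is closed under taking centers. Its **edges** are the intervals between consecutive elements, and $[A]$ denotes their union.

**Definition 4.1.** A **fold** $\varphi\colon A\to P$ between finite trees sends each oriented edge to an oriented edge with the same word, and sends distinct edges at a joint to distinct edges. The cactus $X$ **folds onto** $P$ if every finite set of nodes lies in the domain of a fold to $P$.

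We extend a fold to $[A]$ by choosing isomorphisms between the words of the edges. Folds to $P$ whose domains contain $P$ can then be composed, after subdividing the first domain.

Each such fold gives a system of the form (1), with $\varphi$ in place of $f$, for the words $w_e$ of the edges of $P$. We call the fold **exact** if these words are the initial solution of the system. Iterates of an exact fold are exact.

**Lemma 4.2.** *If $X$ folds onto $P$, every finite set of nodes $A_0\supset P$ lies in the domain of an exact fold.*

*Proof.* Enumerate the nodes of $[P]$. Choose folds $\varphi_1,\varphi_2,\dots$ whose domains contain $A_0$. We require that, for all $m<n$, the domain of $\varphi_n$ contain the images of the first $n$ nodes under $\varphi_{n-1}\circ\dots\circ\varphi_m$. For every $m$ and $e$, applying the substitutions of $\varphi_m,\varphi_{m+1},\dots$ in turn to the unknown $e$ then produces a binary tree with frontier $w_e$.

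By Appendix A, there is a parity tree automaton that accepts, from a suitable state for each $e$, exactly the trees with frontier $w_e$. For $m<n$, the substitutions of $\varphi_m,\dots,\varphi_{n-1}$ produce a finite tree from each unknown. Consider a run on such a tree that is accepting at all leaves not carrying unknowns. Its *summary* records:

- the unknown and the state at the root;
- the set of triples formed by the unknown at a leaf, the state there, and the largest priority on the way to it.

Assign to $(m,n)$ the set of all summaries that occur. There are finitely many possibilities. By Ramsey's theorem, there are $m_1<m_2<\cdots$ such that all pairs $(m_i,m_{i+1})$ are assigned the same set. Put $\varphi=\varphi_{m_2-1}\circ\dots\circ\varphi_{m_1}$.

Take an accepting run on the tree that starts from $e$ at step $m_1$. We copy it, block by block, onto the tree obtained by iterating $\varphi$. On each block we use a run with the same summary, and we continue from each new leaf by imitating an old leaf with the same triple. Every infinite branch of the new run has the same sequence of block priorities as some branch of the old one. The new run is thus accepting, so $\varphi$ is exact. ∎

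**Theorem 4.3.** *A cactus $X$ of finite type is homeomorphic to a hyperbolic Julia set if and only if it has a circle between any two joints and folds onto a finite tree.*

*Proof.* For a hyperbolic Julia set, the first condition is (F3). By Theorem 3.2, the maps $f^n\colon V_n\to V$ are folds, which gives the second.

Conversely, suppose that both conditions hold and that $X$ folds onto $P$. Choose a finite set $A_0\supset P$ that contains:

- a circle;
- a node in every direction at each joint of $P$;
- at each circle of $P$, a node in some direction of every color occurring there;
- for each direction $\delta$ along $[P]$ at a point of $P$, and each edge word of $P$ beginning with the color of $\delta$, the end of an interval that reads this word from $\delta$.

Let $\varphi\colon A\to P$ be an exact fold with $A\supset A_0$. After passing to an iterate, we may assume that it is idempotent on $P$ and on the directions along $[A]$ at points of $P$.

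*The polynomial.* We regard $\varphi$ as a self-map of the vertices of the tree $A$, and choose degrees and angles as follows.

- A fixed joint has all its directions fixed. It gets degree 1 and equally spaced angles.
- A fixed circle with $k$ edges gets degree $k+1$. Its fixed directions get distinct multiples of $1/k$. The others get distinct non-fixed preimages of the angles of their images.
- A non-periodic joint gets degree 1, and a non-periodic circle gets its valence as degree. In both cases we choose distinct preimages of the angles at the image, by induction on the preperiod.

The Julia vertices are the joints. An edge joining two of them contains a circle, so by exactness some iterate of it is subdivided. Poirier's theorem gives a hyperbolic polynomial $f$ that realizes $A$ as a tree $H$. Here we take $M=A$.

*Its nodes.* Let $E=\bigcup_n f^{-n}(P)$. By exactness, $E\cap H$ is isomorphic to $[A]$, edge by edge, with the same letters. All centers lie in $E$. Along an edge of $H$, each center has a nearest point of $E$, which lies in $J$. By (F3), it is the crossing point. Hence $V\subset E$, and Lemma 3.1 shows that every node of $J$ lies in $E$.

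Conversely, a point of $E\cap J$ falls onto a fixed joint $v\in P$. By the choice of $A_0$, the order of $v$ is the same in $J$ as in $X$. If $v$ lies on a circle of $X$, that circle belongs to $[A]$. Then no node of $J$ separates $v$ from the corresponding center, so $v$ lies on a circle of $J$. Thus $E$ is exactly the set of nodes of $J$.

*Its atlas.* Every direction of $J$ falls onto a direction along $[P]$ at a fixed vertex. Give it the color that the latter has in $X$. By the choice of $A_0$, fixed vertices have the same stars as in $X$. Condition (H1) follows as in Theorem 3.2.

Call a product of edge words of $P$ *admissible* if, at each junction, the two colors occur on distinct directions at some node of $X$. Every word of $X$ is an admissible product, because $X$ folds onto $P$. So is every word of $J$: apply $f^n$ for large $n$, and note that its critical values lie in $P$.

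In both spaces, every edge word of $P$ is read from every direction of its initial color. In $X$ this is (H2). In $J$ it follows by lifting the intervals included in $A_0$. By Lemma 2.1, the words read from a direction of either space are exactly the admissible products beginning with its color. So the coloring of $J$ is homogeneous with atlas $\mathfrak A(X)$, and Theorem 2.3 applies. ∎

**Remark 4.4.** The folding condition is needed. Consider a rabbit in the sense of [DT1] whose joints have orders 2 and 3, both dense on every circle. If it were a hyperbolic Julia set, every periodic circle would carry periodic joints of both orders. All circles through a periodic joint are periodic, so there would be infinitely many periodic circles.

## 5. Simplicity

Let $f$ be hyperbolic, with $J$ of finite type. Let $N$ be the normal subgroup of $G=\mathrm{Homeo}(J)$ generated by the homeomorphisms that are the identity on some non-empty open set. Put $Q=G/N$.

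**Lemma 5.1.** *An element $h\in G$ lies in $N$ in each of the following cases.*

1. *Some direction $D$, viewed as a set of nodes, satisfies $hD\subset D$ and $\bigcap_{n\ge0}h^nD\neq\emptyset$. This includes the case $hD=D$.*
2. *$h$ fixes a node that has at least three directions.*

*Proof.* 1. The set $E=\bigcap h^nD$ and its complement are non-empty, convex and $h$-invariant. Let $x\in E$ and $y\notin E$. Taking centers shows that $[x,y]\cap E$ does not depend on $y$, and that $[x,y]\setminus E$ does not depend on $x$. So the map $h_1$, equal to $h$ on $E$ and to the identity elsewhere, preserves betweenness.

At each node, $h_1$ acts on directions as $h$ does or as the identity does. Hence $h_1\in G$ by Proposition 1.1. Both $E$ and its complement contain a whole direction, so $h_1$ and $h_1^{-1}h$ lie in $N$.

2. Take a direction $\delta$ at the node, and another one $\eta\notin\{\delta,h\delta\}$. By Theorem 2.3, some $g\in G$ fixes $\eta$ and sends $\delta$ to $h\delta$. Point 1 applies to $g$ and to $g^{-1}h$. ∎

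If $g\delta=\delta'$, the class $c(\delta,\delta')=gN\in Q$ therefore depends only on $\delta$ and $\delta'$. By Theorem 3.2, $c(\delta,f(\delta))$ is always defined.

**Lemma 5.2.** *The class $c(\delta,f(\delta))$ does not depend on $\delta$.*

*Proof.* If $f$ is injective on an interval, it agrees on the letters of that interval with an element of $G$, by Theorem 2.3. So the class is constant along each edge of $H_n$, for $n\ge1$. It also agrees on two directions at one node that have distinct images, since $f$ is injective on the union of the two corresponding edges for large $n$. Two directions at a circle with the same image can be compared with a third. Finally, any two nodes are joined by an edge path in some $H_n$. ∎

Every composition $\varphi$ of copies of $f$ and elements of $G$ thus has a class $c(\varphi)=c(\delta,\varphi(\delta))$, and $c$ is multiplicative.

**Proposition 5.3.** *The group $Q$ has at most two elements.*

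*Proof.* Let $\mathcal S$ be the semigroup of those compositions that restrict to a fold from a finite subdivision of $H$ to $V$. For $g\in G$ and large $n$, we have $f^ng\in\mathcal S$. Since $f$ has a periodic direction, $c(f)$ has finite order. Hence $c(\mathcal S)=Q$.

A *cell* is a vertex or an edge of $H$. An element $\varphi\in\mathcal S$ sends vertices to vertices and edges to edge paths. Let $M(\varphi)$ be the matrix that counts the occurrences of each cell in the image of each cell of the same dimension. It is multiplicative in $\varphi$.

An occurrence of a cell in its own image is *negative* if it reverses an edge, or if it swaps the directions at a vertex that has exactly two. Otherwise it is *positive*. The composition of two negative occurrences of the same cell is positive.

A positive occurrence forces $c(\varphi)=1$. For a vertex, this is immediate from Lemma 5.1. For an edge $e=[v,w]$, a subinterval of $e$ is mapped onto $e$, preserving orientation. Extend the inverse map to $h\in G$ by Theorem 2.3. The direction $D$ at $v$ containing $w$ satisfies $hD\subset D$ and $w\in\bigcap h^nD$, so $h\in N$.

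Suppose that $c(\varphi)\ne1$, so that all occurrences of cells in their own images are negative. The Hopf trace formula for the tree $H$ then reads
$$\operatorname{tr}M(\varphi)=1.\tag{2}$$
In particular $\varphi^2$ has a positive occurrence. So $Q$ has exponent at most 2 and is abelian.

For a cell $z$, let $Q_z$ be the set of classes of those $\varphi$ for which $z$ occurs in $\varphi(z)$. It is closed under products. Composing negative occurrences shows that it has at most one non-trivial element.

Say that $z$ and $z'$ *communicate* if $z'$ occurs in $\alpha(z)$ and $z$ occurs in $\beta(z')$ for some $\alpha,\beta\in\mathcal S$. In this case $Q_z=Q_{z'}$. Indeed, if $z'$ occurs in $\varphi(z')$, then $Q_z$ contains $c(\beta\alpha)$ and $c(\beta\varphi\alpha)$, and hence their product $c(\varphi)$.

Now suppose that $Q$ has distinct non-trivial elements $s$ and $t$. The cells with $s\in Q_z$ form a union of communication classes. Let $M_s(\varphi)$ be the direct sum of the corresponding diagonal blocks of $M(\varphi)$, reduced modulo 2. It is again multiplicative. By (2),
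$$\operatorname{tr}M_s(\varphi)=1\ \text{ if } c(\varphi)=s,\qquad \operatorname{tr}M_s(\varphi)=0\ \text{ if } c(\varphi)=t.\tag{3}$$

The pairs $(M_s(\varphi),c(\varphi))$ with $c(\varphi)\in\langle s,t\rangle$ form a finite semigroup $R$ that maps onto $\langle s,t\rangle$. If $\epsilon$ is an idempotent of its minimal ideal, then $\epsilon R\epsilon$ is a group with the same image. So is a Sylow 2-subgroup of $\epsilon R\epsilon$.

Let $B$ be the matrix of an element of this subgroup, and let $B_0$ be that of $\epsilon$. In characteristic 2 we have $(B-B_0)^{2^k}=B^{2^k}-B_0=0$ for large $k$. All these matrices thus have the same trace, which contradicts (3). ∎

**Theorem 5.4.** *The subgroup $N$ is simple and has index at most 2 in $G$.*

*Proof.* Let $L$ be a non-trivial normal subgroup of $N$. Choose $l\in L$ and a non-empty open set $U$ with $lU\cap U=\emptyset$. For $a,b\in G$ supported in $U$, we have $[a,b]=[[a,l],b]\in L$.

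Let $a$ be the identity on a non-empty open set. That set contains a wing, which contains a circle $C$ avoiding its point of attachment. So $a$ is supported in a single wing $\delta$ of $C$.

Choose a circle $C'\subset U$ with $f^{2n}(C')=C$ for some $n$, and an open arc $\gamma\subset C'$ whose wings all lie in $U$. Let $\delta'$ be a wing on $\gamma$ with the color of $\delta$. By Lemma 5.1(2), $\delta'$ lies in the $N$-orbit of a preimage of $\delta$ at $C'$. Since $c(f^{2n})=1$, it lies in $N\delta$. After conjugating in $N$, we may thus assume that $a$ is supported in $\delta'$.

By Theorem 2.3, some $b\in G$ slides $\delta'$ along $\gamma$ and fixes $C'\setminus\gamma$ pointwise. We may take $b$ to be the identity on the wings outside $\gamma$. The wings $b^k\delta'$ are disjoint and form a null family, so $a^*=\prod_{k\ge0}b^kab^{-k}$ is a homeomorphism supported in $U$. Then $a=[a^*,b]\in L$, and hence $L=N$.

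Elements such as $b$ show that $N$ is non-trivial. Proposition 5.3 bounds its index. ∎

Both indices occur, for the airplane and for the basilica [DT1].

## 6. A hyperbolic Julia set that is not of finite type

### 6.1 The polynomial

Start with a fixed vertex $b$ of degree 5. Join it to fixed vertices $p_2,p_3,p_4,p_5$ of degree 1, at angles $0,\frac14,\frac12,\frac34$. Give $p_k$ another $k-1$ neighbors, all fixed and of degree 2, and space the edges at $p_k$ equally. Call one of these neighbors $a_k$. Denote the resulting tree by $T_0$.

Attach a path $a_2=x_0,x_1,\dots,x_7,y,d,z'$, and attach two leaves $u,z$ to $x_1$. The map on the new vertices is as follows.

| vertex | $x_1$ | $x_2$ | $x_3$ | $x_4$ | $x_5$ | $x_6$ | $x_7$ | $y$ | $d$ | $z'$ | $u$ | $z$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| image | $b$ | $a_3$ | $b$ | $x_0$ | $x_1$ | $u$ | $x_1$ | $y$ | $d$ | $z$ | $a_4$ | $a_5$ |
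| degree | 1 | 2 | 1 | 1 | 1 | 2 | 1 | 1 | 2 | 2 | 1 | 1 |

The two edges at each of $x_0,x_2,x_6,y,d$ make the angle $\frac12$. At the other new vertices, distinct edges have distinct image germs, and we pull back the angles. The Julia vertices are the $p_k$ and $y$, and no two are adjacent. Poirier's theorem gives a hyperbolic polynomial $f$ of degree 19, for which $p_k$ has order $k$ and $y$ has order 2.

An edge with two fixed ends is mapped homeomorphically onto itself, so it is an internal ray by (F3). Every crossing point, and hence every joint, falls onto some $p_k$ or onto $y$.

The map $f$ sends $[x_7,y]$ homeomorphically onto $[x_1,y]$. For $n\ge1$, let $x_{n+6}$ be the preimage of $x_n$ on this arc. The points $x_n$ converge to a fixed point, which is $y$ by (F3). By pulling back, we see that consecutive circles of the sequence $x_0,x_1,\dots$ touch, at joints of orders
$$2,\quad 3,3,2,2,4,4,\quad 3,3,2,2,4,4,\quad\dots\tag{4}$$
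The circles $u$ and $z$ touch $x_1$ at joints of orders 4 and 5, respectively. In (4), a 2 is followed by a 3 only at the beginning.

### 6.2 An invariant cluster

Joining each joint to the circles that contain it gives a forest, whose components we call **clusters**. Two nodes lie in the same cluster exactly when the interval between them is finite. By lifting, $f$ maps each cluster onto a cluster. Let $B$ and $B'$ be the clusters of $b$ and $z'$.

A ray in a cluster is **good** if it converges to a point of some circle, and its sequence of orders never has a 2 immediately followed by a 3. Its limit is then a joint with a direction that contains no circle through that joint. The limit therefore falls onto $y$. Lifts of good rays are good, and so are their injective images under $f$.

A joint of order 5 is **double** if good rays start from it in two different directions.

**Lemma 6.1.** *$B$ is the only cluster that has joints of order 5 but no double joint.*

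*Proof.* Let $R\subset B$ be the union of $T_0$, the ray $x_0,x_1,\dots$ and the path $[x_1,u]$. This subtree is forward invariant and contains all critical nodes of $B$. Its only joint of order 5 is $p_5$.

*No good ray starts in $T_0$.* Otherwise take one whose limit reaches $y$ in the least number $n$ of steps. We may assume that it meets $T_0$ only in its first node. It cannot contain $x_2$, since it would then begin with the orders $2,3$. So it does not contain $x_6$, and $n>0$. Thus $f$ is injective on it, and its image contradicts the minimality of $n$.

*$B$ has no double joint.* Let $w\ne p_5$ be a joint of order 5 in $B$. Only one direction at $w$ meets $R$. Let $D$ be any other. We claim that either $f(w)=p_5$, or the image direction $f(D)$ misses $R$.

If $f(D)$ meets $R$, lifting gives a node $t\in D\cap B$ with $f(t)\in R$. The path from $t$ to $R$ passes through $w$ and has no interior critical node. It is therefore mapped injectively into $R$, so $f(w)=p_5$. This proves the claim.

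It follows that a good ray from $w$ in the direction $D$ is mapped injectively until it starts at $p_5$. This is impossible, so neither $w$ nor $p_5$ is double.

*The other clusters.* The ray $z,x_1,x_2,\dots$ is good, with orders $5,3,3,2,\dots$. It has two lifts that leave $z'$ in different directions. So the first joint of either lift is a double joint of $B'$. Preimages of double joints are double, and every cluster with a joint of order 5 falls onto $B$. It remains to show that only $B$ and $B'$ are mapped onto $B$.

Let $t$ be a circle with $f(t)\in B$. Choose a critical point $c$ such that $[t,c]$ contains no other one, so that $f$ is injective on $[t,c]$. If $c\ne d$, then $f(c)\in B$. The interval $[t,c]$ is then finite, and $t\in B\cup B'$.

If $c=d$, then $[d,f(t)]$ consists of $[d,x_n]$, for some large $n$, followed by a finite path. The two lifts of $[d,x_n]$ at $d$ end in $B$ and in $B'$. So again $t\in B\cup B'$. ∎

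**Theorem 6.2.** *For this polynomial, $G=\mathrm{Homeo}(J)$ does not act minimally, has infinitely many orbits of circles, and has no simple subgroup of finite index.*

*Proof.* By Lemma 6.1, $G$ preserves the closure of the union of the circles of $B$. This set lies in one wing of $d$, so the action is not minimal.

The iterated preimages of $d$ are exactly the circles that touch no other circle. Define the *depth* of a circle as the number of these between it and $B$. Depth is $G$-invariant. It is finite, since no edge of $H$ has a preimage of $d$ in its interior. It is unbounded, since every direction contains a preimage of $d$. So there are infinitely many orbits of circles.

Let $N_k$ be the normal subgroup that preserves each circle of depth at most $k$. The intersection of the $N_k$ is trivial. We show that each is infinite.

A wing without critical circles is mapped homeomorphically onto a wing. The joints of $d$ have dyadic internal angles, and only the wings at angles $0$ and $\frac12$ contain critical circles. So on any iterated preimage of $d$, all but finitely many wings are homeomorphic, as pointed spaces, to the wing of $d$ at angle $\frac12$. Take such a circle of depth greater than $k$, and an arc on it whose wings are all of this type and miss $B$. Sliding the wings along this arc gives infinitely many elements of $N_k$.

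A simple subgroup of finite index would meet every $N_k$ non-trivially. It would then lie in all of them, which is impossible. ∎

## 7. Deciding homeomorphism

We view $T(X)$ as a relational structure, with the set of circles, betweenness, and separation of joints on a circle. MSO stands for monadic second-order logic, in which one quantifies over nodes and sets of nodes.

### 7.1 Presentations

Fix a joint $o$ as the root, and write $x\le y$ if $x\in[o,y]$. A **decomposition into lines** is a partition of $T(X)$ into convex chains with the following properties.

- The set $\{o\}$ is a line.
- Every other line has a **parent**, the greatest node strictly below the whole line.
- Passing repeatedly to the line of the parent reaches $\{o\}$ in finitely many steps. This number is the depth of the line.

Each direction at a node $v$ that does not contain $o$ either continues the line of $v$ or begins with a unique line of parent $v$.

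A **presentation** consists of finitely many types of lines, circles and joints, a root type, and a regular word $u_\theta$ for each type $\theta$. It **presents** $X$ if the lines and nodes of some decomposition can be given types, with $o$ of the root type, so that the following hold.

- Along a line of type $\theta$, the types of the nodes spell $u_\theta$.
- At a node of type $\theta$, the directions not containing $o$ spell $u_\theta$. A direction is labelled $*$ if it continues the line, and otherwise by the type of the line with which it begins.

At a circle, we use either of the two orders obtained by cutting the circle at the direction of $o$. At a joint, any order is allowed. By induction on the depth of lines and Proposition 1.1, a presentation determines $X$ up to homeomorphism.

**Lemma 7.1.** *Given a presentation of $X$, one can:*

1. *compute an MSO sentence that holds in $T(X')$, for a cactus $X'$, exactly when $X'$ is homeomorphic to $X$;*
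2. *decide which MSO sentences hold in $T(X)$, even with the types as extra predicates.*

*Proof.* 1. The sentence says that a suitably typed decomposition exists. Finitely many sets record the type of each node and of its line. One more set $Z$ consists of the nodes whose line has even depth. Two nodes are in the same line exactly when the interval between them lies in $Z$ or in its complement.

Finiteness of depth says that a set is everything if it contains $o$ and contains each line whose parent it contains. The conditions on words are expressible by Theorem A.2, where we represent the directions at a circle by its joints. At a joint, they are finite counting conditions.

2. Write each $u_\theta$ as the frontier of a regular binary tree. Starting from the root type, graft the tree of $u_\theta$ onto each leaf labelled $\theta$, keeping the label, and repeat. We obtain a regular tree, in which the positions labelled by types correspond to the nodes and to the lines other than $\{o\}$.

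We have $x<y$ exactly when $x$ is an ancestor of $y$, or when $x$ precedes $y$ or an ancestor of $y$ within its own line. Separation is determined by the left-to-right order. So the relations of $T(X)$ are MSO-definable in a regular tree, and Theorem A.3 applies. ∎

### 7.2 Presentations of Julia sets

**Lemma 7.2.** *A presentation of $J$ can be computed from the Hubbard tree of $f$.*

*Proof.* Choose $V$ as in Lemma 3.1, containing a joint $o$. Put $H_\infty=\bigcup H_n$.

*Lines.* A *twig of level $n$* is a component of $H_{n+1}\setminus H_n$. By Lemma 3.1, it is attached to $H_n$ at a node. The critical values of $f^n$ lie in $H$, so $f^n$ maps it homeomorphically onto a twig of level 0, preserving nodes.

Cut $H$ at the nodes in $V$, and cut each twig of level $n$ at the nodes in $V_{n+1}$. We obtain half-open arcs $(v,v']$, oriented away from $o$, where $v$ is a node. The lines are $\{o\}$ and the non-empty sets of nodes on these arcs.

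Each line in $H_1$ is its own type. A line in a twig of level $n$ has the type of its image under $f^n$. Since $f^m$ sends twigs of level $n\ge m$ to twigs of level $n-m$, we have the following property.

> (†) The map $f^m$ sends each component of $H_\infty\setminus H_m$ bijectively onto a component of $H_\infty\setminus H$, preserving lines, their types and the cyclic orders.

Here components are taken with respect to regulated arcs.

*Nodes.* The root has its own type. A node that is the end $v'$ of one of our arcs gets a type that records the type of its line.

Any other node $x$ lies in $V_{m+1}\setminus V_m$ for a unique $m$, and is interior to an edge of $H_m$. Its type is the point $f^m(x)\in V_1$, together with the orientation that its line induces on the image edge. There are finitely many types. By (†), the word of directions at a node depends only on its type.

*Words.* The types along an oriented open edge of $H_m$ depend only on its oriented image in $H$. Subdivision in $H_1$ gives a finite system like (1), in which vertices that are not nodes contribute no letter. By Lemma 3.1, these words form its initial solution. The word of a line is a finite product of them, followed by at most one letter.

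Next consider a sector between consecutive edges at a vertex of $H$. List counterclockwise the types of the lines that start in it. By (†), a sector of $H_m$ has the same word as its image in $H$. The edges of $H_1$ divide each sector of $H$ into finitely many sectors. This gives a second finite system. The sector words are its initial solution, since every line lies in some $H_m$. The word at a node of $V_1$ is a finite product of sector words and letters.

By Theorem A.1, all these words are regular, with computable expressions.

*Effectivity.* The planar trees $H_n$ are computed by lifting [Poi]. The order of a Julia vertex is the valence of the first periodic vertex on its orbit, multiplied by the local degrees along the way.

It remains to locate the crossing points and to recognize the Julia vertices that lie on circles. On each edge, the iterated preimages of the vertices, marked as centers or Julia points, form a computable regular word. By (F3), the coincidences to be tested are first-order properties of this word, so they are decidable. For example, an edge at a Julia vertex begins with an internal ray exactly when the next marked point exists and is a center. The extra nodes required in Lemma 3.1 are found by searching the trees $H_n$. ∎

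**Theorem 7.3.** *It is decidable from their Hubbard trees whether two postcritically finite polynomials have homeomorphic Julia sets.*

*Proof.* The Julia set is a circle exactly when the minimal Hubbard tree is a point. It is an arc exactly when all vertices lie in $J$ and have order at most 2. So we may assume that both Julia sets are cacti. Compute their presentations by Lemma 7.2. By Lemma 7.1, we can compute the sentence that characterizes the first and evaluate it in the second. ∎

**Remark 7.4.** Each node of $V$ has a type of its own, and $V$ can contain any given finite set of nodes. Leaving these nodes as free variables, the same algorithm decides whether a homeomorphism carries one finite tuple of nodes to another. For a hyperbolic Julia set of finite type, it thus determines which periodic directions have the same canonical color. Together with (1), this yields $\mathfrak A(J)$.

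**Question 7.5.** What is the least degree of a hyperbolic polynomial whose Julia set is not of finite type? It lies between 3 and 19. Can the folding condition be decided from the atlas?

## Appendix A. Regular words

A **word** is a countable linear order labelled by a finite alphabet. It is **regular** if it is empty or is obtained from letters by finitely many of the following operations:

- concatenation;
- the powers $uuu\cdots$ and $\cdots uuu$;
- the **shuffle** of $u_1,\dots,u_k$: split $\mathbf Q$ into $k$ dense sets, and replace each point of the $i$-th set by a copy of $u_i$.

A regular word has finitely many germs. Indeed, by induction on its expression, every non-empty initial segment ends with a letter, or with one of the powers $uuu\cdots$ or shuffles in that expression. The symmetric statement holds for final segments.

Consider a binary tree whose leaves carry letters or are blank. Its **frontier** is the word formed by its non-blank leaves, from left to right. A labelled tree is **regular** if it has finitely many subtrees up to isomorphism.

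Given a finite system $x_i=t_i$, where each $t_i$ is a finite string of letters and unknowns, draw each $t_i$ as a finite binary tree of positive height. Grafting these trees repeatedly onto the unknowns produces regular trees. Their frontiers form the **initial solution** of the system.

**Theorem A.1** (Heilbrunner [Hei]). *The words that occur in initial solutions of finite systems are exactly the regular words. One can pass effectively between systems and expressions.*

**Theorem A.2** (Thomas [Th1]). *From an expression for a regular word, one can compute an MSO sentence that characterizes it among countable words.*

For the latter, the blocks of a power are encoded by their parity. Those of a shuffle are encoded by choosing one point in each: two points lie in the same block exactly when the closed interval between them contains at most one chosen point.

**Theorem A.3** (Rabin [Rab]; see [Th2]). *Every MSO-definable set of labelled binary trees is recognized by a parity tree automaton. It is decidable whether a given regular tree satisfies a given MSO sentence.*
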